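\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mac}{^{\langle 2\rangle}}
\DeclareMathOperator{\md}{md}

\begin{document}

\title{Face numbers of normal pseudomanifolds:\\
a Map Color Theorem in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $d\geq 3$ and every large $n$ satisfying the obvious
divisibility conditions, we construct a normal $(d-1)$-dimensional
pseudomanifold with $n$ vertices in which any $d-1$ vertices form a face.
This solves the upper bound problem for normal pseudomanifolds for these
$n$, and it extends to all dimensions the existence of surfaces
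triangulated by complete graphs. More generally, every large quasirandom
hypergraph satisfying the divisibility conditions is the set of
codimension-one faces of a normal pseudomanifold.

In dimension three, where all singularities are isolated, we determine
exactly which numbers of facets and which Euler characteristics occur with
a given large number of vertices. For large $g_2$ we also show that the
known necessary conditions on the whole $f$-vector are sufficient, apart
from an error term of the smallest possible order.
\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification.}
05E45,~05B05,~52B05,~57Q15

\section{Introduction}

The upper bound problem asks how many faces a simplicial complex of a
given kind can have if it has $n$ vertices. Stanley \cite{St75} solved it
for spheres by means of the face ring. The answer, given by the cyclic
polytope, is the same for odd-dimensional manifolds \cite{N} and for some
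pseudomanifolds with mild singularities \cite{HN}. For surfaces the answer
is different. The extremal surfaces are triangulated by complete graphs,
and their existence is the core of the Map Color Theorem of Ringel and
Youngs \cite{Ri, RY}; see \cite{Ku95, Ku23} for analogous questions in
higher dimensions. Novik and Swartz \cite{NS} developed the face ring
method for pseudomanifolds with isolated singularities. They used it to
describe all $f$-vectors of three particular $3$-dimensional spaces, one
of which has an $8$-vertex triangulation containing every possible
triangle. Here we show that this example is far from sporadic, and that
the inequalities supplied by the face ring come close to characterizing
the $f$-vectors of all normal $3$-dimensional pseudomanifolds.

Double counting shows that a $(d-1)$-dimensional pseudomanifold with $n$
vertices has
\begin{equation}\label{trivial}
 f_{d-1}\leq \frac{2}{d}\binom{n}{d-1}
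\end{equation}
facets, with equality if and only if any $d-1$ vertices form a face. The
facets then form a block design of index two. Such designs were
constructed by Hanani \cite{Ha} for $d=4$, and by Keevash \cite{Ke} for
all $d$ and all large admissible $n$; see also \cite{GKLO}. These theorems
do not give {\em normal} pseudomanifolds, in which the link of each of the
$\binom{n}{d-2}$ faces of codimension two has to be a single Hamiltonian
cycle. For $d=3$ this is exactly the difference between a twofold triple
system and a surface. To our knowledge, no infinite family of normal
examples has appeared in the literature for any $d\geq 4$.

Our main result, Theorem \ref{main}, is that for large quasirandom
hypergraphs normality creates no obstruction beyond divisibility. In
particular, (\ref{trivial}) is attained by a normal pseudomanifold for
every $d\geq 3$ and every large admissible $n$
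(Corollary~\ref{complete}).

Section \ref{prelim} fixes notation and states the theorem on designs that
we use. In Section~\ref{switches} we introduce a local move that joins two
cycles in one link and leaves the components of all other links of the
same codimension unchanged. Section \ref{ridges} contains the proof of the
main theorem. Three-dimensional complexes are treated in
Section~\ref{three}. There we characterize their $f$-vectors up to an
error term (Theorem \ref{gthm}), and the pairs $(f_0,f_3)$ and
$(f_0,\chi)$ exactly (Theorem~\ref{pairs}), for large values of the
parameters. Section \ref{examples} gives infinitely many singular spaces
whose $f$-vectors can be listed completely. Our method does not control
orientability, and it gives no useful estimate of how large $n$ must be.

\section{Preliminaries}\label{prelim}

\subsection{Simplicial complexes}

Throughout, $d\geq 3$ is fixed. Let $\Delta$ be a pure
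$(d-1)$-dimensional simplicial complex. We write $f_i$ for the number of
its $i$-dimensional faces, $\chi$ for its unreduced Euler characteristic,
and $\|\Delta\|$ for its geometric realization. Faces with $d$, $d-1$ and
$d-2$ vertices are called {\em facets}, {\em ridges} and {\em hinges},
respectively. We abbreviate $S\cup\{x\}$ to $Sx$, and $\{x,y\}$ to $xy$.

The complex $\Delta$ is a {\em pseudomanifold} if every ridge lies in
exactly two facets. It is {\em normal} if, in addition, every face with at
most $d-2$ vertices, the empty face included, has a connected link. For
$d=3$ the normal pseudomanifolds are the closed connected surfaces. For
$d=4$ they are the connected complexes whose vertex links are closed
connected surfaces, so they are pseudomanifolds with isolated
singularities in the sense of \cite{NS}.

\subsection{Designs}

An {\em $r$-graph} $G$ on an $n$-element set $V$ is a family of
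$r$-subsets of $V$, called edges. We write $\deg_G(S)$ for the number of
edges containing $S$, and $\md(G)$ for the largest degree of an
$(r-1)$-set. The complete $r$-graph on $n$ vertices is $K^r_n$.

Given another $r$-graph $F$, we call $G$ {\em $F$-divisible} if, for
$0\leq i<r$, the degree of every $i$-set in $G$ is divisible by the
greatest common divisor of the degrees of the $i$-sets in $F$. We call $G$
{\em $(c,h,p)$-typical} if for every family $A$ of at most $h$ subsets of
$V$ of size $r-1$,
$$
(1-c)p^{|A|}n\leq |\{y\in V : ey\in G \mbox{ for all } e\in A\}|
\leq(1+c)p^{|A|}n.
$$
For instance, if the complement $Z$ of $G$ has $\md(Z)=o(n)$, then $G$ is
$(c,h,1)$-typical for any fixed $c>0$ and $h$ once $n$ is large.

The following result is contained in \cite[Theorems 1.1 and 1.2]{GKLO}.
For complete $F$ its first part is due to Keevash \cite{Ke}.

\begin{theorem}{\rm [Glock--K\"uhn--Lo--Osthus]}\label{design}
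For every nonempty $r$-graph $F$ and every $p_0\in(0,1]$ there are $c>0$
and $h$ with the following property. Fix $p\in[p_0,1]$, and let $G$ be a
$(c,h,p)$-typical $r$-graph on $n$ vertices, where $n$ is sufficiently
large.
\begin{enumerate}
\item If $G$ is $F$-divisible, then $G$ is an edge-disjoint union of
copies of $F$.
\item In any case, $G$ contains edge-disjoint copies of $F$ such that the
$r$-graph $H$ of uncovered edges has $\md(H)=o(n)$.
\end{enumerate}
\end{theorem}

We also use the Chernoff bound and the bounded differences inequality;
both can be found in \cite[Chapter 2]{JLR}.

\section{Switches}\label{switches}

Theorem \ref{design} gives no control over the cycles that appear in the
links. In this section we build a finite configuration that allows these
cycles to be joined afterwards.

A {\em system} $\F$ is a finite multiset of $d$-sets, called facets, such
that every $(d-1)$-set lies in at most two of them. Its ridges and hinges
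are the subsets of facets of size $d-1$ and $d-2$. A ridge is {\em open}
if it lies in only one facet. The {\em link} $L(e)$ of a hinge $e$ is the
multigraph with a vertex $x$ for each ridge $ex$ and an edge $xy$ for each
facet $exy$. It is a disjoint union of cycles and paths, and the ends of
the paths correspond to the open ridges containing $e$.

Let $A_1,\ldots,A_d$ be disjoint $2$-sets. Their transversals are the
facets of a cross-polytope. These facets split into two {\em halves} in
such a way that every ridge lies in one facet of each half. Exchanging the
halves is a classical operation on designs \cite{GJ}. A hinge of the
cross-polytope misses two of the sets, say $A_i$ and $A_j$, and its links
in the two halves are the two perfect matchings between $A_i$ and $A_j$.

\begin{defn}\label{def:switch}
A {\em switch} is a half of a cross-polytope with one hinge declared {\em
active}. A {\em switching system} is a system together with a collection
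of pairwise facet-disjoint switches contained in it, subject to the
following condition. If $e$ is an inactive hinge of one of the switches,
missing $A_i$ and $A_j$, then for at least one of these two sets its two
elements are joined by a path in $L(e)$ whose edges come from facets that
belong to no switch.
\end{defn}

To {\em flip} a switch is to replace it with the opposite half. This
produces a switching system with the same ridges, each lying in the same
number of facets as before. Let $L^+(e)$ be obtained from $L(e)$ by adding
all four edges between $A_i$ and $A_j$ for every switch whose active hinge
is $e$.

\begin{lemma}\label{flip}
Suppose that every hinge $e$ of a switching system lies in at most two
open ridges, and that $L^+(e)$ is connected. Then there is a sequence of
flips after which every $L(e)$ is connected.
\end{lemma}

\begin{proof}
A flip affects only the links of the hinges of the flipped switch. If $e$
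is one of its inactive hinges, then by Definition \ref{def:switch} the
four vertices of $A_i\cup A_j$ lie in one component of $L(e)$ both before
and after the flip. Hence the vertex sets of the components of $L(e)$ and
of $L^+(e)$ do not change.

If $e$ is the active hinge, the components of $L^+(e)$ again do not
change. Suppose that the two edges contributed by the switch lie in
different components of $L(e)$. At most one component of $L(e)$ is a path,
so one of the two is a cycle, and the flip merges them.

Perform flips of this last kind as long as possible. The process ends,
because each flip decreases the total number of components of the links.
At the end, every $L(e)$ has the same components as $L^+(e)$.
\end{proof}

\begin{lemma}\label{station}
There is a switching system $\T$ with an open ridge $\rho_0$ such that for
every hinge $e$ of $\T$, the graph $L^+(e)$ is connected and $e$ lies in
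at least two open ridges other than $\rho_0$.
\end{lemma}

\begin{proof}
Start with a single switch, with active hinge $e_0$. For each of its
ridges $\rho$, take a new vertex $z_\rho$ and add the facet
$\rho z_\rho$. Then, for each inactive hinge $e$ of the switch, choose one
of the two sets missed by $e$, say $\{b,b'\}$, and add the facet
$e z_{eb}z_{eb'}$. The pair $z_{eb}z_{eb'}$ determines $e$, so no ridge
lies in more than two facets. Call this system $\T_0$. Its links are as
follows.
\begin{itemize}
\item The link of $e_0$ consists of two paths, and $L^+(e_0)$ is
connected.
\item The link of an inactive hinge $e$ of the switch is a path of the
form $$z_{ea},\ a,\ b,\ z_{eb},\ z_{eb'},\ b',\ a',\ z_{ea'}.$$ In
particular, $\T_0$ is a switching system.
\item A hinge with one new vertex has the form $Sz_\rho$, where
$\rho=Suv$. Its link is the edge $uv$, possibly extended at either end by
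an edge to a new vertex. If both extensions are present, the two new
vertices are distinct, so the link is a path.
\item A hinge with two new vertices lies in just one facet.
\end{itemize}

Now take a $d$-set $\sigma=\rho_0 o$. For each of the $d-1$ hinges
$e\subset\rho_0$, attach a copy of $\T_0$ to $\sigma$ by identifying $e_0$
with $e$, and one of the four ends of $L(e_0)$ with $o$. Make no other
identifications, and let $\T$ consist of $\sigma$ and these copies.

If $e\subset\rho_0$, then $L^+(e)$ is connected, and $e$ lies in $\rho_0$
and in three other open ridges. Every other hinge of $\sigma$ lies in
exactly two of the copies. Its link is a path, formed by one path from
each of the two copies and the edge coming from $\sigma$. Each remaining
hinge lies in a single copy, and its link is again a path. A hinge whose
link is a path and which is not contained in $\rho_0$ has the required
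properties.
\end{proof}

The system $\T$ has many hinges compared with its number of open ridges.
The next lemma reverses this proportion, by arranging many copies of $\T$
so that they share their hinges.

\begin{lemma}\label{gadget}
There is a constant $\kappa=\kappa(d)\geq 1$ such that for every
$\theta>0$ there is a nonempty switching system $\cS$, with $N$ ridges
say, that has the following properties.
\begin{enumerate}
\item Every hinge $e$ lies in an open ridge, and $L^+(e)$ is connected.
\item At least $N/\kappa$ ridges are open.
\item There are at most $\theta N$ hinges.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa$ be the number of ridges of $\T$, and let
$\tau_1,\ldots,\tau_m$ be its open ridges other than $\rho_0$. For a
nonempty face $S$ of $\T$, put $I(S)=\{i : S\subseteq\tau_i\}$. Let $q$ be
a large integer, and let
$$
Q=\{x\in\Z_{\geq 0}^m : x_1+\cdots+x_m\in\{q-1,q\}\}.
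$$
For $x\in Q$, form a copy $\T_x$ of $\T$ in which the vertex $v$ is
renamed $\bigl(v,(x_i)_{i\notin I(v)}\bigr)$. Let $\cS$ be the union of
these copies, and write $S_x$ for the copy of $S$ in $\T_x$. Since
$I(S)=\bigcap_{v\in S}I(v)$,
\begin{equation}\label{coincide}
S_x=S'_y \quad\Longleftrightarrow\quad
S=S' \mbox{ and } x_i=y_i \mbox{ for all } i\notin I(S).
\end{equation}
Thus a ridge can be shared by different copies only if it is a copy of
some $\tau_i$. As $I(\tau_i)=\{i\}$, it is shared by $\T_x$ and $\T_y$
exactly when $x-y$ is plus or minus the $i$-th unit vector, so it lies in
at most two copies. Hence $\cS$ is a switching system. The ridges
$(\rho_0)_x$ are distinct and open, and $|Q|\leq N\leq\kappa|Q|$. This
gives Part 2.

Consider a hinge $e_x$. By (\ref{coincide}), it lies in $\T_y$ if and only
if $y$ agrees with $x$ outside $I(e)$. Any two such points $y\in Q$ are
connected, within $Q$, by steps that change one coordinate in $I(e)$ by
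one. Each step corresponds to a shared ridge containing $e_x$, that is, to
a shared vertex of two links. By Lemma \ref{station}, $L^+(e_x)$ is
therefore connected. Moreover $|I(e)|\geq 2$, so one of these points $y$
has coordinate sum $q$ and has $y_i=0$ for some $i\in I(e)$. The ridge
$(\tau_i)_y$ is then open, and Part 1 follows.

Finally, since $|I(e)|\geq 2$, each hinge of $\T$ has at most
$(q+1)^{m-2}$ distinct copies. On the other hand,
$N\geq\binom{q+m-1}{m-1}$. So Part 3 holds when $q$ is large.
\end{proof}

\section{Pseudomanifolds with prescribed ridges}\label{ridges}

If a facet contains a set $S$, then exactly $d-|S|$ of its ridges contain
$S$. This is the source of the divisibility conditions in the theorem
below. We allow a boundary $B$, as it will be needed in
Section~\ref{three}.

\begin{theorem}\label{main}
For every $d\geq 3$ and $\alpha\in(0,1]$ there are $c>0$, $h$ and $n_0$
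with the following property. Let $G$ be a $(c,h,\alpha)$-typical
$(d-1)$-graph on $n\geq n_0$ vertices, and let $B\subseteq G$ satisfy
$\md(B)\leq 2$. Put $\mu(\rho)=1$ for $\rho\in B$ and $\mu(\rho)=2$ for
$\rho\in G\setminus B$. Assume that
\begin{equation}\label{div}
d-|S| \ \mbox{ divides } \sum_{\rho\in G,\ \rho\supseteq S}\mu(\rho)
\quad\mbox{ whenever } |S|\leq d-2.
\end{equation}
Then there is a pure $(d-1)$-dimensional complex whose set of ridges is
$G$, in which every ridge $\rho$ lies in $\mu(\rho)$ facets and every face
with at most $d-2$ vertices has a connected link. In particular, if
$B=\emptyset$, then $G$ is the set of ridges of a normal pseudomanifold.
\end{theorem}

We will pack $G$ with copies of $\cS$, connect the copies by a small
number of facets, close the remaining open ridges by Theorem \ref{design},
and then flip switches. A related combination of design theory with a
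merging step was used by Glock, Joos, K\"uhn and Osthus \cite{GJKO} to
find a single Euler tour in a hypergraph.

\begin{proof}
{\em Step 1: constants.} Put $p_0=\alpha/(2\kappa)$ and
$\gamma=p_0^{2d}/10$. Let $c_1$ and $h_1$ be given by Theorem~\ref{design}
for $K^{d-1}_d$ and $p_0$; we may assume that $h_1\geq 2d$. Choose
$\theta>0$ sufficiently small in terms of $d,\kappa,p_0,c_1$ and $h_1$,
and take $\cS$ from Lemma~\ref{gadget}.

Call a hinge of $\cS$ {\em rich} if it lies in at least $2(d-1)$ open
ridges, and {\em poor} otherwise. A ridge contains $d-1$ hinges. So by
Hall's theorem we can assign to each rich hinge two open ridges containing
it, its {\em roots}, in such a way that no ridge is assigned twice. An
open ridge is {\em special} if it is a root or contains a poor hinge, and
it is {\em free} otherwise. By Lemma~\ref{gadget}, at most $2d\theta N$
ridges are special. Hence the number of free ridges is $\pi N$ for some
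$\pi\geq 1/(2\kappa)$. Put $p=\alpha\pi\geq p_0$.

Let $F$ be the $(d-1)$-graph of ridges of $\cS$. If $M-(d-2)$ is divisible
by a suitable integer, then $K^{d-1}_M$ is $F$-divisible. By
Theorem~\ref{design} we can therefore fix $M$ and a decomposition of
$K^{d-1}_M$ into copies of $F$. Regard each of them as the set of ridges
of a copy of $\cS$. Let $c_2$ and $h_2$ be given by Theorem \ref{design}
for $K_M^{d-1}$ and $\alpha$. Set $c=\min(\theta,c_2/2)$ and
$h=\max(h_1,h_2)$. From now on, $n$ is large in terms of all these
constants.

\smallskip\noindent
{\em Step 2: packing.} By Theorem \ref{design}(2), $G\setminus B$ contains
edge-disjoint copies of $K_M^{d-1}$, called {\em blocks}, such that the
set $H\supseteq B$ of edges of $G$ lying in no block has $\md(H)=o(n)$.
Transfer the fixed decomposition to each block by a uniformly random
bijection of vertex sets, independently for different blocks. The
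resulting copies of $\cS$ have no ridges in common, so their union is a
switching system $\F$. Let $P$ and $R$ be the sets of all their free and
special ridges, respectively. We claim that with high probability
\begin{equation}\label{PR}
P \mbox{ is } (2\theta,h_1,p)\mbox{-typical}
\qquad\mbox{and}\qquad \md(R\cup H)\leq 3d\theta n.
\end{equation}

Let $A$ be a family of at most $h_1$ sets of size $d-2$. Two members of
$A$ lie together in at most one block. Thus for all but $o(n)$ of the
vertices $y$ such that $ey\in G$ for all $e\in A$, the sets $ey$ lie in
$|A|$ different blocks. They are then all free with probability
$\pi^{|A|}$. So the expected number of $y$ such that $ey\in P$ for all
$e\in A$ differs from $p^{|A|}n$ by at most $\theta p^{|A|}n+o(n)$. This
random variable depends on at most $h_1n$ of the bijections, and changing
one bijection changes it by at most $M$. By the bounded differences
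inequality, a deviation from the mean that is linear in $n$ has
probability $e^{-\Omega(n)}$. The same applies to $\deg_R(e)$, whose mean
is at most $2d\theta n$. There are polynomially many $A$ and $e$, so the
claim follows. Fix bijections for which (\ref{PR}) holds.

Let $e$ be a $(d-2)$-set. Each copy of $\cS$ that has $e$ as a hinge
contributes a connected subgraph to $L^+(e)$. We call it a {\em piece} of
$e$, rich or poor according to the status of $e$ in that copy. The pieces
of $e$ are disjoint. If $ey\in P$, then $y$ belongs to a rich piece. By
(\ref{PR}), $e$ has at least one and at most $3d\theta n$ rich pieces.

\smallskip\noindent
{\em Step 3: connecting the pieces.} We add facets to $\F$ by performing
tasks of two types.
\begin{enumerate}
\item[(a)] There is one task for each $\rho\in R$ that is not a root, and
there are $\mu(\rho)$ tasks for each $\rho\in H$. The task is to choose a
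vertex $y$ and add the facet $\rho y$.
\item[(b)] For each $(d-2)$-set $e$, order its rich pieces cyclically.
Pair the second root $\rho$ of $e$ in each piece with the first root
$\rho'$ of $e$ in the next piece. For each pair, the task is to choose two
distinct vertices $y,y'$ of one piece of $e$ and add the facets $\rho y$
and $\rho' y'$.
\end{enumerate}
We call $\rho$, and $\rho'$ if present, the {\em given} ridges of the
task. All other ridges of the added facets must belong to $P$ and must not
have been used by an earlier task. Let $U\subseteq P$ be the set of ridges
used so far.

Perform the tasks in any order, stopping if $\md(U)$ ever exceeds
$\sqrt\theta\, n$. For the current task, let $Y$ be the set of vertices
$y$ such that $fy\in P\setminus U$ for every hinge $f$ of its given
ridges. The set $Y$ is disjoint from these ridges, and by (\ref{PR}),
$$
|Y|\geq(1-2\theta)p_0^{2d}n-2d\sqrt\theta\, n\geq 5\gamma n.
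$$
In case (a), choose $y\in Y$ uniformly at random. In case (b), the set $Y$
is covered by at most $3d\theta n\leq\gamma n$ rich pieces of $e$. It
therefore contains at least $\gamma n$ disjoint pairs, each lying within
one piece. Choose one of these pairs uniformly at random. In both cases
the choice meets the requirements. Conditionally on the past, any
specified vertex is chosen with probability at most $1/(\gamma n)$.

Fix a $(d-2)$-set $f$. A task uses at most $2d$ ridges, and it can use one
containing $f$ in only two ways. First, $f$ may lie in a given ridge. Each
member of $R\cup H$ is a given ridge of at most two tasks, so this happens
for at most $6d\theta n$ tasks. Second, for some $y\in f$, the set
$f\setminus\{y\}$ may lie in a given ridge and $y$ may be chosen. For
fixed $y$, the first of these two conditions holds for at most
$6d\theta n^2$ tasks. The number of them in which $y$ is chosen is
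stochastically dominated by a binomial variable with mean at most
$6d\theta n/\gamma$, so it exceeds $12d\theta n/\gamma$ with probability
$e^{-\Omega(n)}$. Consequently, with high probability we have at all times
$$
\md(U)\leq 2d\,\bigl(6d\theta n+12d^2\theta n/\gamma\bigr)<\sqrt\theta\, n .
$$
Fix such an outcome; in it all tasks are completed.

Now every $L^+(e)$ is connected. Indeed, the tasks of type (b) join all
rich pieces of $e$ to one another. A poor piece of $e$ contains a vertex
$x$ with $ex\in R$, by Lemma~\ref{gadget}(1). A vertex $x$ of the link
that lies in no piece has $ex\in H$. In either case, $ex$ is a given ridge
of some task. That task adds a facet $exy$ with $ey\in P$, which joins $x$
to a rich piece.

\smallskip\noindent
{\em Step 4: closing and flipping.} At this point each ridge in
$P\setminus U$ lies in one facet and needs one more, while every other
$\rho\in G$ lies in $\mu(\rho)$ facets. Hence, for $|S|\leq d-2$,
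$$
\deg_{P\setminus U}(S)=\sum_{\rho\in G,\ \rho\supseteq S}\mu(\rho)
-(d-|S|)\cdot|\{\sigma\in\F:\sigma\supseteq S\}|.
$$
By (\ref{div}), $P\setminus U$ is $K^{d-1}_d$-divisible. It is also
$(c_1,h_1,p)$-typical, because
$2\theta+h_1\sqrt\theta/p_0^{h_1}\leq c_1$. Decompose it by
Theorem~\ref{design}(1), and add the vertex sets of the cliques to $\F$ as
facets. Then $\F$ is a switching system whose set of ridges is $G$ and
whose set of open ridges is $B$, and every $L^+(e)$ is still connected. By
Lemma \ref{flip}, after some flips every $L(e)$ is connected.

A repeated facet would give a component with two vertices in some link,
and all links have more than two vertices. So $\F$ is the set of facets of
a simplicial complex. It remains to consider a face $S$ with
$|S|\leq d-3$. Given vertices $x,x'\notin S$, extend $Sx$ and $Sx'$ to
$(d-2)$-sets $f$ and $f'$. By typicality, there is a vertex $y$ with
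$fy,f'y\in G$. It is adjacent to both $x$ and $x'$ in the link of $S$, so
this link is connected.
\end{proof}

Taking $G=K^{d-1}_n$ and $B=\emptyset$, we obtain the result announced in
the title.

\begin{corollary}\label{complete}
Let $d\geq 3$ and let $n$ be sufficiently large. A normal
$(d-1)$-dimensional pseudomanifold with $n$ vertices, any $d-1$ of which
form a face, exists if and only if
$$
d-i \ \mbox{ divides }\ 2\binom{n-i}{d-1-i}\qquad\mbox{for all }
0\leq i\leq d-3.
$$
Such a complex simultaneously maximizes all face numbers among
$(d-1)$-dimensional pseudomanifolds with $n$ vertices.
\end{corollary}

The conditions hold, for example, when $n\equiv d \pmod{d!}$. For other
$n$ we can subdivide a bounded number of facets of a slightly smaller
example. So for every $n$, the maximum number of facets of a normal
pseudomanifold is $\frac2d\binom{n}{d-1}-O(n^{d-2})$. For $d=3$ the
conditions read $n\equiv 0,1\pmod 3$, as in Ringel's theorem \cite{Ri}.
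For $d=4$ they read $n\equiv 1,2,4,5,8,10\pmod{12}$.

\section{Isolated singularities in dimension three}\label{three}

Let $\Delta$ be a normal $3$-dimensional pseudomanifold. Since $f_2=2f_3$,
its $f$-vector carries the same information as the numbers
$$
g_1=f_0-5,\qquad g_2=f_1-4f_0+10,\qquad g_3=f_2-3f_1+6f_0-10.
$$
They satisfy
\begin{equation}\label{chi}
g_2+g_3=f_2-2f_1+2f_0=2\chi,\qquad f_3=3f_0-10+g_2+\chi .
\end{equation}
For $g=\binom a2+x$ with $0\leq x<a$, let
$g\mac=\binom{a+1}{3}+\binom{x+1}{2}$ be Macaulay's bound. The known
restrictions are
\begin{equation}\label{necessary}
g_1\geq 0,\qquad 0\leq g_2\leq\binom{g_1+1}{2},\qquad
-g_2\leq g_3\leq g_2\mac,\qquad g_2\equiv g_3 \pmod 2.
\end{equation}

We recall the reasons; compare \cite{Sw09} and the proof of
\cite[Theorem 6.1]{NS}. The number $2\chi$ is the sum, over all vertex
links $L$, of $2-\chi(L)$, so it is nonnegative. Next, let $A$ be the
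quotient of the face ring of $\Delta$, in characteristic zero, by five
generic linear forms. The theorems of Fogelsanger \cite{Fog} and Lee
\cite{Lee} give $\dim A_1=g_1$ and $\dim A_2=g_2$. These are the smallest
possible values, so each of the five forms acts injectively in degrees $0$
and $1$ modulo the preceding ones. It follows that $\dim A_3\geq g_3$, and
Macaulay's theorem applied to $A$ gives the upper bounds.

The conditions (\ref{necessary}) turn out to be very nearly sufficient.

\begin{theorem}\label{gthm}
Let $(g_1,g_2,g_3)\in\Z^3$ satisfy (\ref{necessary}), with $g_2$ larger
than an absolute constant. If $$g_3\leq g_2\mac-\sqrt{g_2},$$ then there
is a normal $3$-dimensional pseudomanifold with these $g$-numbers.
\end{theorem}

The range allowed for $g_3$ by (\ref{necessary}) has length of order
$g_2^{3/2}$. If the number of edges is not prescribed, then no error term
remains.

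\begin{theorem}\label{pairs}
Let $n$ be sufficiently large, and put
$$
T_n=\{t\in\Z: t\geq n/3\}\ \mbox{ if } 3\mid n,\qquad
T_n=\{0\}\cup\{t\in\Z : t\geq 4\}\ \mbox{ otherwise}.
$$
For integers $f$ and $\chi$, there is a normal $3$-dimensional
pseudomanifold with $n$ vertices
\begin{enumerate}
\item and $f$ facets if and only if $f\geq 3n-10$ and
$\binom n3-2f\in T_n$;
\item and Euler characteristic $\chi$ if and only if $\chi\geq 0$ and
$\frac16\, n(n-4)(n-5)-2\chi\in T_n$.
\end{enumerate}
\end{theorem}

Put $E_n=n(n-4)(n-5)/6$. If $\Delta$ has $n$ vertices, a complete graph,
and $t$ missing triangles, then
\begin{equation}\label{neighborly}
g_2=\binom{n-4}{2},\qquad g_3=g_2\mac-t,\qquad 2\chi=E_n-t.
\end{equation}
When $3\mid n$, Theorem \ref{pairs} gives $t\geq n/3>0.47\sqrt{g_2}$. So
the error term in Theorem~\ref{gthm} can be improved by at most a constant
factor.

Three lemmas are needed for the proofs. Call an edge {\em universal} if
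its link contains all the other vertices. Call a normal $3$-dimensional
pseudomanifold {\em good} if its graph is complete and it has a universal
edge. The first lemma is a form of Walkup's construction
\cite[Lemma 7.3]{Wal}.

\begin{lemma}\label{sew}
If $\Delta$ is good, $g_1\geq 0$, and
$g_2(\Delta)\leq g_2\leq\binom{g_1+1}{2}$, then some triangulation of
$\|\Delta\|$ has these values of $g_1$ and $g_2$.
\end{lemma}

\begin{proof}
Let $\Delta$ have $m$ vertices, and let $uv$ be universal. Take a path $J$
with $j$ vertices in the link of $uv$, where $2\leq j\leq m-2$. The join
of the edge $uv$ with $J$ is a ball with no interior vertices or edges.
Replace it by the cone over its boundary with a new apex $w$. This
increases $g_2$ by $j-2$. If $j=m-2$, the new complex is good, and both
$uw$ and $vw$ are universal. By iterating, we reach the required $g_2$
with the smallest $g_1$ allowed. Stellar subdivisions of facets then
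increase $g_1$ without changing $g_2$.
\end{proof}

\begin{lemma}\label{small}
Every nonnegative integer is the Euler characteristic of a good complex.
\end{lemma}

\begin{proof}
The boundary of the $4$-simplex is good and has $\chi=0$. We show how to
increase $\chi$ by one. By the preceding proof, we may assume that there
are two universal edges $uv$ and $ux$. Choose a facet $uvxy$, and
subdivide the edge $uv$ into a path $J=(u,w_1,w_2,w_3,v)$. Let $\Sigma$ be
the five-vertex M\"obius band whose boundary is $J$ together with the edge
$uv$. The graph of $\Sigma$ is complete. Replace the join of the edge $xy$
with $J$ by the union of the tetrahedron $uvxy$ and the two cones over
$\Sigma$ with apexes $x$ and $y$.

In the links of $x$ and $y$ this replaces a disk by a M\"obius band, and
in the links of the vertices of $J$ it replaces a disk by a disk. So the
result is a normal pseudomanifold, and $\chi$ has grown by one. Its graph
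is complete, and $ux$ is again universal.
\end{proof}

The last lemma supplies the missing triangles.

\begin{lemma}\label{leave}
There is a constant $C$ such that the following holds for large $n$. Let
$B$ be a $3$-graph on an $n$-set $V$ with $\md(B)\leq 2$, let
$\varepsilon:V\to\Z/3\Z$ have sum zero, and let $t\leq n^2$. Assume one of
the following:
\begin{enumerate}
\item[(i)] $t\geq 2n/3+C$;
\item[(ii)] $B=\emptyset$, $\varepsilon$ is the constant function
$\binom{n-1}{2}$, and $t\in T_n$.
\end{enumerate}
Then there is a $3$-graph $Z$ on $V$ with $t$ edges, disjoint from $B$,
such that $\deg_Z(v)\equiv\varepsilon(v)\pmod 3$ for all $v$,
$\md(Z)=O(\sqrt n)$, and some pair of vertices lies in no edge of $Z$.
\end{lemma}

\begin{proof}
Fix a pair of vertices. We build $Z$ by adding triples. A triple is {\em
available} if it does not contain the fixed pair, is not in $B$, and has
not been added yet.

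We first obtain the correct residues. In case (i), add available triples
consisting of three vertices with incorrect residues for as long as
possible. No vertex is used more than twice, so at most $2n/3$ triples are
added. Every pair then lies in at most four triples of $B\cup Z$, so at
most six vertices remain incorrect. List each of them once or twice,
according to the increase in degree that it needs. The length of the list
is divisible by three. Split it into groups $(a,b,c)$. For each group, add
four available triples $axy$, $byz$, $czx$ and $xyz$, where $x,y,z$ are
further vertices.

In case (ii), nothing needs to be done if $3\nmid n$, as then
$\varepsilon=0$. If $3\mid n$, then $\varepsilon=1$. For $t\geq n/3+4$,
take a partition of $V$ into available triples. For $t=n/3+s$ with
$0\leq s\leq 3$, cover each of $s$ disjoint $9$-sets by four available
triples through a common vertex, and partition the remaining vertices into
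available triples.

The number of triples still to be added is zero or at least four, so it is
a sum of integers $\ell\in\{4,5,6,7\}$. For each summand, choose distinct
vertices $v_i$, $i\in\Z/\ell\Z$, and add the $\ell$ triples
$v_iv_{i+1}v_{i+2}$. This does not change the residues. At any time,
$O(n^2)$ triples are unavailable and $O(n^{3/2})$ pairs have degree at
least $\sqrt n$. A random choice of the $v_i$ avoids all of these with
probability $1-o(1)$, which keeps $\md(Z)=O(\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gthm}]
Write $g_2=\binom{n-4}{2}+x$ with $0\leq x<n-4$, and put
$t=g_2\mac-g_3$. Then $n$ is large and $t\geq\sqrt{g_2}\geq 0.7n$.

Suppose first that $t\leq n^2$. We construct a complex with $n$ vertices
if $x=0$, and with $n+1$ vertices if $x>0$. These are the smallest numbers
allowed by (\ref{necessary}). All larger values of $g_1$ are then obtained
by subdividing facets, which preserves $g_2$ and $g_3$.

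Let $V$ be an $n$-set. If $x=0$, let $\Sigma$ be empty and put $t'=0$. If
$x>0$, let $\Sigma$ be a closed connected surface on $x+4$ of the vertices
in $V$ that has $t'=O(1)$ missing edges. For large $x$ such a surface is
provided by Theorem \ref{main} with $d=3$, applied to a complete graph
with at most one edge removed. For bounded $x$ any sphere will do. Let $B$
be the set of triangles of $\Sigma$.

By Lemma \ref{leave}(i), we can delete $t-t'$ triples from $K^3_n$, none
of them in $B$, so that the remaining $3$-graph $G$ is typical and
$$2\deg_G(v)-\deg_B(v)\equiv 0\pmod 3\quad\mbox{for all } v\in V.$$
The prescribed residues do have sum zero, since the vertex degrees of any
$3$-graph add up to a multiple of three. This gives (\ref{div}) for
$|S|=1$. For $|S|=2$ it holds because $\deg_B(S)$ is $0$ or $2$.

Let $\Gamma$ be the $2$-dimensional complex generated by $G$ and, if
$x>0$, by the cone over the graph of $\Sigma$ with a new apex $w$. A
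direct count shows that $\Gamma$ has the required values of $g_2$ and
$g_3$. As $g_2+g_3$ is even, so is $f_2(\Gamma)=|G|+\frac32|B|$. Therefore
$4$ divides $2|G|-|B|$, which is (\ref{div}) for $S=\emptyset$.

Apply Theorem \ref{main} to $G$ and $B$. If $x>0$, add the cone over
$\Sigma$ with apex $w$; this closes the link of each edge of $\Sigma$ into
a cycle. We obtain a normal pseudomanifold with $2$-skeleton $\Gamma$.
When $x=0$, it is good.

Now suppose that $t>n^2$, and put $\chi=(g_2+g_3)/2$. Then
$$0\leq 2\chi=E_n+x+\binom{x+1}{2}-t\leq E_n-n.$$
By the case $x=0$ above, for every large $m$, each even integer in
$[E_m-m^2,\,E_m-m]$ is twice the Euler characteristic of a good complex
with $m$ vertices. Consecutive intervals overlap, because
$E_m-E_{m-1}\sim m^2/2$. Lemma \ref{small} covers the finitely many
smaller Euler characteristics with a bounded number of vertices. So there
is a good complex with at most $n$ vertices and Euler characteristic
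$\chi$. Lemma~\ref{sew} and (\ref{chi}) finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
Let $\Delta$ have $n$ vertices, and let $Z$ be the set of triples that are
not faces. The number of edges of a closed surface is divisible by three,
so $\deg_Z(v)\equiv\binom{n-1}{2}\pmod 3$ for every $v$. If $3\mid n$,
then all degrees are positive and $|Z|\geq n/3$. Otherwise all degrees are
divisible by three. A nonempty $Z$ then covers at least four vertices,
each at least three times, and so $|Z|\geq 4$. Thus
$\binom n3-2f_3=|Z|\in T_n$. The bounds $f_3\geq 3n-10$ and $\chi\geq 0$
follow from (\ref{chi}) and (\ref{necessary}).

If the graph of $\Delta$ is complete, then $E_n-2\chi=|Z|$. If it is not,
then $g_2<\binom{n-4}{2}$, and (\ref{necessary}) gives
\begin{equation}\label{drop}
2\chi\leq g_2+g_2\mac\leq E_n-(n-4).
\end{equation}
In both cases $E_n-2\chi\in T_n$. This proves necessity.

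Conversely, let $t\in T_n$ satisfy $t\leq E_n$ and $t\equiv E_n\pmod 2$.
Note that $E_n\equiv\binom n3\pmod 2$. There is a normal pseudomanifold
with $n$ vertices, a complete graph, and $t$ missing triangles: use
Lemma~\ref{leave}(ii) and Theorem \ref{main} if $t\leq n^2$, and
Theorem~\ref{gthm} otherwise. By (\ref{neighborly}) and (\ref{chi}), this
proves Part 2, and it proves Part 1 for $f\geq 3n-10+\binom{n-4}{2}$. The
smaller values of $f$ are realized by spheres, obtained by applying
Lemma~\ref{sew} to the boundary of the $4$-simplex.
\end{proof}

\section{Examples}\label{examples}

For a fixed $3$-dimensional pseudomanifold, the $f$-vector of a
triangulation is determined by $(g_1,g_2)$. Novik and Swartz
\cite[Theorem 6.1]{NS} found all such pairs for three of the $8$-vertex
pseudomanifolds listed by Datta and Nilakantan \cite{DaNi}. Their argument
for the complex $N_1$, which has a complete $2$-skeleton, applies to the
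complexes constructed here and yields infinitely many further spaces.

\begin{theorem}\label{spaces}
Let $n$ be sufficiently large, and let $t\in T_n$ satisfy $t<n-4$ and
$t\equiv\binom n3\pmod 2$. There is a normal $3$-dimensional
pseudomanifold $X$ with $2\chi(X)=E_n-t$ such that, for nonnegative
integers $g_1$ and $g_2$, the following are equivalent:
\begin{enumerate}
\item[(i)] some triangulation of $X$ has these values of $g_1$ and $g_2$;
\item[(ii)] $\binom{n-4}{2}\leq g_2\leq\binom{g_1+1}{2}$.
\end{enumerate}
In particular, the smallest number of vertices in a triangulation of $X$
is $n$.
\end{theorem}

\begin{proof}
Lemma \ref{leave}(ii) and Theorem \ref{main} give a good complex $\Delta$
with $n$ vertices and $t$ missing triangles. Let $X=\|\Delta\|$. By
Lemma~\ref{sew}, (ii) implies (i).

Being a normal pseudomanifold is a topological property, so every
triangulation of $X$ satisfies (\ref{necessary}). If one of them had
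$g_2<\binom{n-4}{2}$, then (\ref{drop}) would give $t\geq n-4$, contrary
to our assumption.
\end{proof}

\end{document}
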